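\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\DeclareMathOperator{\boxi}{box}

\title{Boxicity and maximum degree via distances on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least $d$ for which
the vertices of $G$ can be given axis-parallel boxes in $\mathbb{R}^d$ that
meet exactly when the vertices are adjacent. Chandran, Francis and Sivadasan
proved that $\boxi(G) \le 2\Delta^2+2$, where $\Delta$ is the maximum degree
of $G$.

We give a simpler proof. The vertices are spread out on the real line, and the
box of a vertex records how far that vertex and its closed neighborhood are
from each of $2\Delta^2+2$ consecutive integers. One formula defines all the
boxes, and checking it takes no auxiliary graphs and no case analysis.
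\end{abstract}

A graph $G$ is the \emph{intersection graph} of a family of sets, one for each
vertex, if its edges are precisely the pairs of distinct vertices whose sets
have a common point. Closed intervals of the real line give the
\emph{interval graphs}. A product of $d$ closed intervals is called a
\emph{box} in $\mathbb{R}^d$, and the \emph{boxicity} $\boxi(G)$, a notion due
to Roberts \cite{Roberts}, is the least $d$ for which $G$ is the intersection
graph of a family of such boxes.

Chandran, Francis and Sivadasan \cite{CFS} showed that a graph of maximum
degree $\Delta$ has boxicity at most $2\Delta^2+2$, however many vertices it
has. Esperet \cite{Esperet} lowered this to $\Delta^2+2$. Esperet and Wiechert
\cite{EW} proved that boxicity is at most twice the weak $2$-coloring number,
which also implies the bound of \cite{CFS}.

The corresponding problem for the dimension of a poset, with $\Delta$ the
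maximum degree of its comparability graph, is older. R\"odl and Trotter obtained
the bound $2\Delta^2+2$ there (see \cite{FK,SW}), and F\"uredi and Kahn
\cite{FK} improved it to $O(\Delta\log^2\Delta)$. Adiga, Bhowmick and Chandran
\cite{ABC} linked the two problems and deduced that the largest boxicity at
maximum degree $\Delta$ is $\Omega(\Delta\log\Delta)$ and
$O(\Delta\log^2\Delta)$. Scott and Wood \cite{SW} narrowed the gap, and a recent
preprint of Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS} gives the
optimal order $O(\Delta\log\Delta)$. These subquadratic upper bounds rely on the
Lov\'asz Local Lemma.

This note simplifies the proof of the bound $2\Delta^2+2$. The simplest earlier
proofs known to us are those of \cite{CFS} and \cite{EW}. Both color the
vertices and build two interval graphs for each color class, from two opposite
orderings of the class. In each of these graphs, the interval of a vertex
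depends on whether it lies in the class, has a neighbor there, or does neither,
and the non-edges are then checked by cases. We replace all the work after the
coloring by one formula and one chain of inequalities.

Two ingredients are borrowed. The greedy step at the start is the coloring of
the square of $G$ used in \cite{CFS}, with the colors regarded as well separated
numbers, as in the distance-two labelings of Griggs and Yeh \cite{GY}. Intervals
running from the least value of a function on a closed neighborhood to its value
at the central vertex were applied to random permutations in \cite{CFSlow}, and
a poset version of this device appears in \cite{FK}. What we add, and have not
seen elsewhere, is to take as these functions the distances from the integers in
a single placement of the vertices on the line.

Graphs are finite and simple. The \emph{closed neighborhood} $N[v]$ consists of
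$v$ and its neighbors. As in \cite{CFS}, a closed interval may be a single
point. No outside result is used below.

\begin{thm}[Chandran, Francis and Sivadasan \cite{CFS}]
Every graph $G$ of maximum degree $\Delta$ satisfies $\boxi(G) \le 2\Delta^2+2$.
\end{thm}

\begin{proof}
Mark $\Delta^2+1$ points, pairwise more than $2$ apart, in the open interval
$(0,\,2\Delta^2+1)$. Put the vertices on the marks one at a time, each avoiding
the marks already taken by the at most $\Delta+\Delta(\Delta-1)=\Delta^2$ other
vertices within two steps of it in $G$. Move the vertices slightly to make their
positions distinct, and identify each vertex with its position. For small enough
moves, all vertices remain in the interval, and
\begin{equation}\label{spread}
\text{distinct members of any $N[v]$ differ by more than $2$.}
\end{equation}
Give each vertex $v$ the following box in $\mathbb{R}^{2\Delta^2+2}$:
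\[
B(v) \;=\; \prod_{i=0}^{2\Delta^2+1}
\Bigl[\, \min_{w\in N[v]} |w-i|,\ \ |v-i| \,\Bigr].
\]

If $u$ and $v$ are adjacent, then both lie in $N[u]\cap N[v]$, so the point with
coordinates $\min\{|u-i|,|v-i|\}$ lies in $B(u)\cap B(v)$.

Conversely, let $u\ne v$ and suppose that $B(u)$ meets $B(v)$. Then
$\min_{w\in N[v]}|w-i| \le |u-i|$ in every coordinate $i$. The coordinates
$j=\lfloor u\rfloor$ and $j+1$ therefore give $a,b\in N[v]$ with
$|a-j|\le u-j$ and $|b-(j+1)|\le j+1-u$, that is,
\[
2j-u \;\le\; a \;\le\; u \;\le\; b \;\le\; (2j-u)+2 .
\]
By \eqref{spread}, $a=b$. Hence $u=a\in N[v]$, and $u$ is adjacent to $v$.
\end{proof}

\noindent
\textbf{Remark.} The last step has a geometric meaning. If $u\notin N[v]$, the
points strictly closer to $u$ than to $N[v]$ form an open interval around $u$,
half as long as the (possibly infinite) gap of $N[v]$ that contains $u$. By
\eqref{spread} this interval is longer than $1$, so it contains
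$\lfloor u\rfloor$ or $\lfloor u\rfloor+1$, and that coordinate separates the two
boxes. These two integers do the work of the two opposite orderings in
\cite{CFS}, but the argument never has to ask which color a vertex has, or which
colors occur among its neighbors.

\end{document}
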